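\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\btheta}{\bm{\theta}}
\newcommand{\hbtheta}{\hat{\bm{\theta}}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\qA}{q_{\mathrm{AMP}}}

\title{A Cavity Proof of the Equivalence of Approximate\\ Message Passing and Low-Degree Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

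\begin{abstract}
A vector $\btheta\in\R^n$ with i.i.d.\ entries of nonzero mean is observed through the matrix $\bY=\btheta\btheta^{\mathsf T}/\sqrt n+\bZ$, where $\bZ$ is Gaussian noise. Montanari and Wein proved that polynomials of constant degree in $\bY$ can approach the mean squared error of Bayes approximate message passing (AMP), and cannot improve on it. Their lower bound and its recent extensions to growing degree rest on expansions indexed by multigraphs.

We give a short, self-contained proof of their theorem with no such expansion. The lower bound is a single induction. Each step integrates by parts in one coordinate of $\btheta$ and applies the Cauchy--Schwarz inequality in the corresponding row of $\bY$. The upper bound is a second induction, which also treats one row at a time.
\end{abstract}

\section{Introduction}

In many high-dimensional estimation problems, the best known efficient algorithms are less accurate than the Bayes estimator. Unconditional proofs of hardness are out of reach, so such gaps are studied within restricted classes of algorithms. Two prominent classes are approximate message passing (AMP), whose error is given exactly by a scalar recursion \cite{BM11}, and low-degree (Low-Deg) polynomials, which form a much larger family and are harder to analyze sharply \cite{SW22}.

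The standard setting in which to compare them is rank-one matrix estimation. One observes
\begin{equation}\label{eq:model}
\bY=\frac1{\sqrt n}\btheta\btheta^{\mathsf T}+\bZ ,
\end{equation}
where $\theta_1,\dots,\theta_n$ are i.i.d.\ copies of a random variable $\Theta$ whose law $\pi_\Theta$ does not depend on $n$. The noise $\bZ$ is symmetric and independent of $\btheta$. Its entries $(Z_{ij})_{i\le j}$ are independent, with $Z_{ij}\sim\mathcal N(0,1)$ for $i<j$ and $Z_{ii}\sim\mathcal N(0,2)$. The goal is to estimate $\btheta$.

Throughout, $G\sim\mathcal N(0,1)$ is independent of $\Theta$. Writing $I$ for mutual information, set
\begin{align}
\Psi(q)&:=\frac{q^2}4-\frac q2\,\E[\Theta^2]+I(\Theta;\sqrt q\,\Theta+G),\\
\qA&:=\inf\{q\ge0:\ \Psi'(q)=0,\ \Psi''(q)\ge0\}.\label{eq:qamp}
\end{align}
The Bayes error is governed by the global minimizer of $\Psi$ \cite{LM19}, whereas the limiting mean squared error (MSE) of Bayes AMP is $\E[\Theta^2]-\qA$ \cite{MV21}. For sub-Gaussian priors with $\E[\Theta]\ne0$, Montanari and Wein \cite{MW25} proved the following two statements (see Theorem~\ref{thm:main}).
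\begin{itemize}
\item Polynomials of large constant degree come arbitrarily close to the MSE $\E[\Theta^2]-\qA$.
\item No polynomial of constant degree has a smaller limiting MSE.
\end{itemize}
The second statement is the difficult one. The proof in \cite{MW25} expands the estimator over rooted multigraphs and shows, by analyzing a Gram matrix, that only trees matter. It then computes tree polynomials by message passing, proves state evolution for that scheme, and invokes the optimality of Bayes AMP among AMP algorithms \cite{CMW20,MWu24}.

Two other proofs appeared in 2026, and both allow the degree to grow. Li \cite{Li26} reaches degree $o(n^{1/60})$. Extending the method of Schramm and Wein \cite{SW22}, he bounds the correlation of a polynomial with the signal by a sum of conditional cumulants indexed by multigraphs, and then treats trees, disconnected graphs and graphs with cycles separately. Fu, Jones, Sohn and Wein \cite{FJSW26} reach degree $o(n)$ if $\Psi''(\qA)>0$, and $o(n^{1/5})$ otherwise. They construct a dual certificate, in the framework of Sohn and Wein \cite{SW25}, by a recursive graph expansion.

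This paper proves the constant-degree theorem without expanding the estimator in a basis or constructing a certificate. The idea is to prove more than is needed. We show that every polynomial $f$ of bounded degree satisfies
\begin{equation}\label{eq:intro}
\E[\theta_1\cdots\theta_k\,f(\bY)]\le\big(\qA^{k/2}+o(1)\big)\,\E[f(\bY)^2]^{1/2}
\end{equation}
for every fixed $k$, although only $k=1$ is used. An integration-by-parts formula trades one factor $\theta_v$ for derivatives in $\theta_v$. By the chain rule, each derivative lowers the degree of $f$ by one and brings down one new coordinate of $\btheta$. The degree plus the number of factors therefore drops by one, and a suitable form of \eqref{eq:intro} follows by induction. The fixed point equation for $\qA$ is exactly what makes the induction close.

Section~\ref{sec:main} gives background and states the theorem. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds, and can be read independently. Appendix~\ref{app:limit} checks that the limit in the lower bound exists.

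\section{Main results}\label{sec:main}

\subsection{Background: AMP}

Assume that $\Theta$ has finite moments of all orders and that $\E[\Theta]\neq0$. The accuracy of Bayes AMP is described by the state evolution recursion $q_{t+1}=\SE(q_t)$, $q_0=0$, where
\begin{equation}
\SE(q):=\E\big[\,\E[\Theta\mid\sqrt q\,\Theta+G]^2\,\big].
\end{equation}
We need nothing about the algorithm itself, only a description of $\qA$ in terms of $\SE$.

We quote two facts about the scalar Gaussian channel. The derivative of $q\mapsto I(\Theta;\sqrt q\,\Theta+G)$ is $(\E[\Theta^2]-\SE(q))/2$ \cite{GSV05}. The function $\SE$ is smooth on $(0,\infty)$ and right-differentiable at $0$ \cite[Proposition~7]{GWSV11}. Hence $\Psi'(q)=(q-\SE(q))/2$ is continuous. It is negative at $0$, since $\SE(0)=\E[\Theta]^2$, and nonnegative at $\E[\Theta^2]$. At its first zero we have $\Psi''\ge0$, because $\Psi'<0$ to the left. This first zero is therefore $\qA$, and
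\begin{equation}\label{eq:fixed}
\qA>0,\qquad \SE(\qA)=\qA,\qquad \SE(q)>q\quad\text{for }0\le q<\qA .
\end{equation}

\subsection{Background: Low-Deg}

Let $\R[\bY]_{\le D}$ be the space of polynomials of degree at most $D$ in $(Y_{ij})_{i\le j}$. Let $\LD(D;n)$ be the set of estimators $\hbtheta$ whose $n$ coordinates lie in this space. The coefficients may depend on $n$. The coordinates can be optimized separately, and the model is invariant under permutations of $[n]=\{1,\dots,n\}$, so
\begin{equation}\label{eq:mmse}
\MMSE_D(n):=\inf_{\hbtheta\in\LD(D;n)}\frac1n\E\Big[\sum_{i=1}^n(\hat\theta_i(\bY)-\theta_i)^2\Big]
=\min_{f\in\R[\bY]_{\le D}}\E\big[(f(\bY)-\theta_1)^2\big].
\end{equation}
We identify $f$ with the random variable $f(\bY)$. For a random variable $X$ we write $\|X\|_s=\E[|X|^s]^{1/s}$ and $\|X\|=\|X\|_2$. The letter $C$ denotes constants that may change from line to line and never depend on $n$ or $f$.

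\subsection{Statement of main results}

\begin{theorem}[Montanari and Wein \cite{MW25}]\label{thm:main}
Suppose that $\Theta$ has finite moments of all orders and $\E[\Theta]\ne0$.
\begin{enumerate}
\item[(a)] Suppose also that $\Theta$ is sub-Gaussian, or just that $\E[e^{c|\Theta|}]<\infty$ for some $c>0$. For each $\eps>0$ there are $D(\eps)<\infty$ and estimators $\hbtheta\in\LD(D(\eps);n)$ with
\begin{equation}\label{eq:UB}
\lim_{n\to\infty}\frac1n\E\Big[\sum_{i=1}^n(\hat\theta_i(\bY)-\theta_i)^2\Big]\le\E[\Theta^2]-\qA+\eps .
\end{equation}
\item[(b)] For each $D$ there is a constant $C=C(D,\pi_\Theta)$ such that, for all $n$,
\begin{equation}\label{eq:LB}
\MMSE_D(n)\ge\E[\Theta^2]-\qA-\frac C{\sqrt n}.
\end{equation}
Moreover, $\lim_{n\to\infty}\MMSE_D(n)$ exists, and so is at least $\E[\Theta^2]-\qA$.
\end{enumerate}
\end{theorem}

This is the full statement of \cite{MW25}, with an explicit rate in (b) and a weaker tail condition in (a). Besides the two facts quoted to obtain \eqref{eq:fixed}, the proof uses only textbook probability.

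\paragraph{Relation to earlier proofs.}
Both \cite{Li26} and \cite{FJSW26} already go from the scalar fixed point to the lower bound without using the optimality theory of AMP, and we share their use of the scalar channel at signal-to-noise ratio $\qA$. In particular, Lemma~\ref{lem:ibp} below is a one-variable version of the identity that Li obtains from averaged conditional cumulants. Such identities are instances of the duality of \cite{SW25}. What is new here is the inequality of Proposition~\ref{prop:key} and its inductive proof. It lets us use the one-variable identity alone, and takes the place of the multivariate cumulants, the certificate, and the classification and counting of graphs.

For the upper bound, \cite{MW25} cites state evolution for polynomial AMP \cite{BLM15}, and \cite{FJSW26} uses a graph expansion. We use the cavity iteration of Chen and Tang \cite{CT21}, and adapt their leave-one-out argument to a spiked matrix and polynomial nonlinearities.

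\paragraph{Higher degree.}
We do not track the dependence of $C$ on $D$, and we do not recover the growing-degree theorems of \cite{Li26,FJSW26}. Our aim is only to simplify the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}: Upper bound}\label{sec:upper}

Fix polynomials $p_0,p_1,\dots$ in one variable. For $A\subseteq[n]$ and $i\in A$, define
\begin{equation}\label{eq:cavity}
x_i^0(A):=0,\qquad x_i^{t+1}(A):=\frac1{\sqrt n}\sum_{j\in A\setminus i}Y_{ij}\,p_t\big(x_j^t(A\setminus i)\big).
\end{equation}
Then $x_i^t(A)$ is a polynomial in $(Y_{jk})_{j,k\in A}$ whose degree is bounded independently of $n$. Starting from $\mu_0=\sigma_0=0$, put
\begin{equation}
X_t:=\mu_t\Theta+\sigma_tG,\qquad \mu_{t+1}:=\E[\Theta\,p_t(X_t)],\qquad \sigma_{t+1}:=\|p_t(X_t)\| .
\end{equation}

\begin{proposition}\label{prop:cavity}
Fix $t$. Let $A=A_n\subseteq[n]$ satisfy $|A|/n\to1$, and let $i\ne l$ belong to $A$. Then the pairs $(\theta_i,x_i^t(A))$ and $(\theta_l,x_l^t(A))$ converge jointly, in law and in all moments, to two independent copies of $(\Theta,X_t)$.
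\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We may assume $\eps<\qA$. By \eqref{eq:fixed} and continuity, there is $\delta>0$ such that $\SE(q)\ge q+2\delta$ on $[0,\qA-\eps]$.

Choose the $p_t$ successively, letting $p_t(X_t)$ be the orthogonal projection of $\Theta$ onto the polynomials in $X_t$ of some degree $d_t$. Then $\E[\Theta\,p_t(X_t)]=\|p_t(X_t)\|^2$. Hence $\mu_t=\sigma_t^2=:\rho_t$ for all $t$, and $X_t=\rho_t\Theta+\sqrt{\rho_t}\,G$.

Since $X_t$ has a finite exponential moment, polynomials are dense in $L^2$ of its law. (If $g$ is orthogonal to all of them, then $z\mapsto\E[g(X_t)e^{\mathrm izX_t}]$ is analytic in a strip around $\R$ and has zero Taylor series at $0$, so $g(X_t)=0$.) Thus $p_t(X_t)\to\E[\Theta\mid X_t]$ in $L^2$ as $d_t\to\infty$, and we can choose $d_t$ so that $\rho_{t+1}\ge\SE(\rho_t)-\delta$.

The sequence $\rho_t$ now gains at least $\delta$ per step while it stays in $[0,\qA-\eps]$. Therefore $\rho_{T+1}>\qA-\eps$ for some $T$. Take $\hat\theta_i:=p_T(x_i^T([n]))$. By exchangeability and Proposition~\ref{prop:cavity}, its MSE converges to
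\[
\|\Theta-p_T(X_T)\|^2=\E[\Theta^2]-\rho_{T+1}\le\E[\Theta^2]-\qA+\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cavity}]
Let $\mathcal F_J$ be the $\sigma$-algebra generated by $(\theta_j,Z_{jk})_{j,k\in J}$. Suppose that $i\notin J$ and that $(\xi_j)_{j\in J}$ is $\mathcal F_J$-measurable. By \eqref{eq:model}, conditionally on $\mathcal F_J$,
\begin{equation}\label{eq:row}
\Big(\theta_i,\ \frac1{\sqrt n}\sum_{j\in J}Y_{ij}\xi_j\Big)\overset{d}{=}\big(\Theta,\ M\Theta+\sqrt V\,G\big),\qquad
M:=\frac1n\sum_{j\in J}\theta_j\xi_j,\quad V:=\frac1n\sum_{j\in J}\xi_j^2 ,
\end{equation}
with $(\Theta,G)$ independent of $\mathcal F_J$. The inequalities of Minkowski and H\"older then give, for $s\ge2$,
\begin{equation}\label{eq:rowmom}
\Big\|\frac1{\sqrt n}\sum_{j\in J}Y_{ij}\xi_j\Big\|_s\le C_s\max_{j\in J}\|\xi_j\|_{2s}.
\end{equation}

We first claim that for all $t$ and $s\ge 2$, uniformly in $n$, in $A\subseteq[n]$ and in distinct $i,l\in A$,
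\begin{equation}\label{eq:stable}
\|x_i^t(A)\|_s\le C_{t,s},\qquad \|x_i^t(A)-x_i^t(A\setminus l)\|_s\le C_{t,s}\,n^{-1/2}.
\end{equation}
The first bound follows from \eqref{eq:rowmom} by induction on $t$. For the second, write
\begin{align*}
x_i^{t+1}(A)-x_i^{t+1}(A\setminus l)&=\frac{1}{\sqrt n}Y_{il}\,p_t\big(x_l^t(A\setminus i)\big)\\
&\quad+\frac1{\sqrt n}\sum_{j\in A\setminus\{i,l\}}Y_{ij}\Big[p_t\big(x_j^t(A\setminus i)\big)-p_t\big(x_j^t(A\setminus\{i,l\})\big)\Big].
\end{align*}
The first term is $O(n^{-1/2})$ in every $L^s$. So is each bracket, by \eqref{eq:stable} at time $t$ and H\"older's inequality. Applying \eqref{eq:rowmom} with $J=A\setminus i$ and $\xi_l=0$ proves the claim at time $t+1$.

By \eqref{eq:stable}, convergence in law implies convergence of moments. We prove the former by induction on $t$, the case $t=0$ being trivial. Take $J=A\setminus\{i,l\}$ and $\xi_j=p_t(x_j^t(J))$. Exchangeability and the induction hypothesis, applied to $J$, give $\E[M]\to\mu_{t+1}$ and $\E[M^2]\to\mu_{t+1}^2$. So $M\to\mu_{t+1}$ in probability, and likewise $V\to\sigma_{t+1}^2$. Given $\mathcal F_J$, the pairs
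\[
\big(\theta_i,\,x_i^{t+1}(A\setminus l)\big)\qquad\text{and}\qquad\big(\theta_l,\,x_l^{t+1}(A\setminus i)\big)
\]
are independent, and each has the law \eqref{eq:row}. Hence they converge to independent copies of $(\Theta,X_{t+1})$. By \eqref{eq:stable}, replacing $A\setminus l$ and $A\setminus i$ by $A$ does not change the limit.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Lower bound}\label{sec:lower}

In this section $q:=\qA$. We use only that $q>0$, that $\SE(q)\le q$, and that $\Theta$ has finite moments of all orders.

\subsection{Reduction to a correlation inequality}

For $K\subseteq[n]$, write $\theta^K:=\prod_{i\in K}\theta_i$. For $B\subseteq[n]$, write $\btheta_B$ for the tuple $(\theta_i)_{i\in B}$, listed in any order. Let
\[
P_B\,X:=\E\big[X\bigm|\btheta,\ (Z_{ij})_{i,j\notin B}\big]
\]
be the operator that averages out the noise in the rows and columns indexed by $B$.

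The next proposition is the form of \eqref{eq:intro} suited to induction. The set $K$ holds the coordinates still to be processed, and $B$ holds those already processed. The latter leave behind a weight $w$, and their noise no longer counts in the main term.

\begin{proposition}\label{prop:key}
Fix integers $D,b,k\ge0$ and a function $w:\R^b\to\R$ such that $w(\theta_1,\dots,\theta_b)$ has finite moments of all orders. There is a constant $C=C(D,b,k,w,\pi_\Theta)$ such that, for all $n$, all disjoint $B,K\subseteq[n]$ with $|B|=b$ and $|K|=k$, and all $f\in\R[\bY]_{\le D}$,
\begin{equation}\label{eq:key}
\E\big[w(\btheta_B)\,\theta^K f\big]\le q^{k/2}\,\|w(\btheta_B)\|\,\|P_Bf\|+\frac C{\sqrt n}\|f\| .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $B=\emptyset$, $K=\{1\}$ and $w=1$. Then $\E[\theta_1f]\le\gamma\|f\|$ with $\gamma:=\sqrt q+C/\sqrt n$, and so
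\[
\E[(f-\theta_1)^2]\ge\E[\Theta^2]-2\gamma\|f\|+\|f\|^2\ge\E[\Theta^2]-\gamma^2 .
\]
By \eqref{eq:mmse}, this is \eqref{eq:LB}. The limit exists by Appendix~\ref{app:limit}.
\end{proof}

\subsection{Two Gaussian lemmas}

Let $\He_j$ be the monic Hermite polynomials. Recall that $\E[\He_j(G)\He_k(G)]=j!\,\mathbf 1_{j=k}$, that $\He_j'=j\,\He_{j-1}$, and that $\E[\He_j(G)g(G)]=\E[g^{(j)}(G)]$ for every polynomial $g$. The first lemma is an integration-by-parts formula for the prior.

\begin{lemma}\label{lem:ibp}
There are functions $\varphi_0,\varphi_1,\dots$ such that each $\varphi_j(\Theta)$ has finite moments of all orders and, for every polynomial $h$,
\begin{equation}\label{eq:ibp}
\E[\Theta\,h(\Theta)]=\sum_{j\ge0}\frac1{j!}\,\E\big[\varphi_j(\Theta)\,h^{(j)}(\Theta)\big].
\end{equation}
They satisfy
\begin{equation}\label{eq:budget}
\sum_{j\ge0}\frac{q^j}{j!}\,\|\varphi_j(\Theta)\|^2\le\SE(q)\le q .
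\end{equation}
\end{lemma}

\begin{proof}
Put $W:=\Theta+G/\sqrt q$ and $m:=\E[\Theta\mid W]$, so that $\E[m^2]=\SE(q)$. Define
\[
\varphi_j(\Theta):=q^{-j/2}\,\E[\,m\,\He_j(G)\mid\Theta\,].
\]
Its moments are finite by the inequalities of Jensen and H\"older. Bessel's inequality, applied conditionally on $\Theta$, gives \eqref{eq:budget}.

The linear map $p\mapsto\E[p(\,\cdot+G/\sqrt q)]$ preserves the leading term of a polynomial, so it is a bijection on polynomials. Choose $p$ with $h(a)=\E[p(a+G/\sqrt q)]$ for all $a$. The Hermite expansion of $p(W)$ in the variable $G$ is then
\[
p(W)=\sum_{j\ge0}\frac{q^{-j/2}}{j!}\,h^{(j)}(\Theta)\,\He_j(G).
\]
Substituting this into the last member of $\E[\Theta\,h(\Theta)]=\E[\Theta\,p(W)]=\E[m\,p(W)]$ gives \eqref{eq:ibp}.
\end{proof}

The second lemma controls derivatives along one row. Fix $v\in[n]$, and regard $Y_{vi}=Y_{iv}$ as a single variable. For $\alpha\in\N^n$, where $\N=\{0,1,\dots\}$, let $|\alpha|:=\sum_i\alpha_i$ and $\partial^\alpha:=\prod_i(\partial/\partial Y_{vi})^{\alpha_i}$. We write $\partial^S$ when $\alpha$ is the indicator of a set $S$.

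\begin{lemma}\label{lem:row}
Let $f\in\R[\bY]_{\le D}$, let $v\notin B$, and put $B':=B\cup\{v\}$. Then
\begin{align}
\sum_{\alpha\in\N^n}\|\partial^\alpha f\|^2&\le(D+1)^D\,\|f\|^2,\label{eq:crude}\\
\sum_{S\subseteq[n]\setminus B'}\|P_{B'}\,\partial^Sf\|^2&\le\|P_Bf\|^2.\label{eq:bessel}
\end{align}
\end{lemma}

\begin{proof}
Given $\btheta$, the variable $f$ is a polynomial of degree at most $D$ in independent Gaussians of variance at least $1$. Its Hermite expansion shows that $\sum_i\|\partial f/\partial Y_{vi}\|^2\le D\|f\|^2$. Iterating, the terms with $|\alpha|=j$ in \eqref{eq:crude} sum to at most $D^j\|f\|^2$, and $\sum_{j\le D}D^j\le(D+1)^D$.

For $S\subseteq[n]\setminus B'$, let $Z^S:=\prod_{i\in S}Z_{vi}$. These entries are averaged by $P_{B'}$ but not by $P_B$. Gaussian integration by parts and the tower property therefore give
\[
P_{B'}\,\partial^Sf=P_{B'}[Z^Sf]=P_{B'}[Z^S\,P_Bf].
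\]
The $Z^S$ are orthonormal for the conditional expectation $P_{B'}$. By Bessel's inequality, $\sum_S(P_{B'}\partial^Sf)^2\le P_{B'}[(P_Bf)^2]$. Taking expectations proves \eqref{eq:bessel}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

We use induction on $D+k$, for all $b$ and $w$ at once, and abbreviate $w=w(\btheta_B)$. If $k=0$, then $\E[wf]=\E[w\,P_Bf]\le\|w\|\,\|P_Bf\|$, as required. So let $k\ge1$, choose $v\in K$, and put $K':=K\setminus\{v\}$ and $B':=B\cup\{v\}$.

\paragraph{Integration by parts in $\theta_v$.}
Replacing $\theta_v$ by $\theta_v+\tau$ adds $\tau\theta_i/\sqrt n$ to $Y_{vi}$ for $i\ne v$, and adds $(2\tau\theta_v+\tau^2)/\sqrt n$ to $Y_{vv}$. The other entries do not change. By Taylor's formula,
\[
\frac1{j!}\frac{\partial^j}{\partial\theta_v^j}f(\bY)=\sum_{|\alpha|\le D}n^{-|\alpha|/2}\,r_{j,\alpha}(\btheta)\,\partial^\alpha f,
\]
where $r_{j,\alpha}(\btheta)$ is the coefficient of $\tau^j$ in
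\[
\frac{(2\tau\theta_v+\tau^2)^{\alpha_v}}{\alpha_v!}\prod_{i\ne v}\frac{(\tau\theta_i)^{\alpha_i}}{\alpha_i!}.
\]
The factor $w\,\theta^{K'}$ does not involve $\theta_v$. Applying \eqref{eq:ibp} in $\theta_v$, with $\bZ$ and the other coordinates of $\btheta$ held fixed, we obtain the exact identity
\begin{equation}\label{eq:expand}
\E[w\,\theta^Kf]=\sum_{|\alpha|\le D}n^{-|\alpha|/2}\,\E\big[w\,\theta^{K'}R_\alpha\,\partial^\alpha f\big],
\qquad R_\alpha:=\sum_{j\le2D}\varphi_j(\theta_v)\,r_{j,\alpha}(\btheta).
\end{equation}
Each $r_{j,\alpha}$ is a monomial of degree at most $D$ with coefficient at most $3^D$. By H\"older's inequality, $\|w\,\theta^{K'}R_\alpha\|\le C$ uniformly in $\alpha$.

Call $\alpha$ \emph{fresh} if it is the indicator of a set $S\subseteq[n]\setminus(B\cup K)$, possibly empty. For such $\alpha$ we have $R_\alpha=\varphi_{|S|}(\theta_v)\,\theta^S$.

\paragraph{Terms that are not fresh.}
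If $\alpha$ is not fresh, it repeats an index or uses an index in $B\cup K$. There are at most $Cn^{j-1}$ such $\alpha$ with $|\alpha|=j$. By Cauchy--Schwarz and \eqref{eq:crude}, their total contribution to \eqref{eq:expand} is at most
\[
C\Big(\sum_{\substack{|\alpha|\le D\\ \alpha\text{ not fresh}}}n^{-|\alpha|}\Big)^{1/2}\Big(\sum_\alpha\|\partial^\alpha f\|^2\Big)^{1/2}\le\frac C{\sqrt n}\|f\| .
\]

\paragraph{Fresh terms.}
Let $S\subseteq[n]\setminus(B\cup K)$ have size $j\le D$. The polynomial $\partial^Sf$ has degree at most $D-j$, and the set $K'\cup S$ has size $k-1+j$ and is disjoint from $B'$. These two numbers add up to $D+k-1$, so the induction hypothesis applies with the weight $w\,\varphi_j(\theta_v)$. This weight is a function of $\btheta_{B'}$, and by independence its norm is $\|w\|\,\|\varphi_j(\Theta)\|$. Hence
\[
\E\big[w\,\varphi_j(\theta_v)\,\theta^{K'\cup S}\,\partial^Sf\big]\le q^{(k-1+j)/2}\,\|w\|\,\|\varphi_j(\Theta)\|\,\|P_{B'}\partial^Sf\|+\frac C{\sqrt n}\|\partial^Sf\| .
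\]
The constant depends on $S$ only through $j$, so a single $C$ serves for all $S$.

Multiply by $n^{-j/2}$ and sum over $S$, noting that there are at most $n^j/j!$ sets of size $j$. By Cauchy--Schwarz and \eqref{eq:crude}, the error terms add up to at most $Cn^{-1/2}\|f\|$. By Cauchy--Schwarz again, the main terms add up to at most
\[
q^{(k-1)/2}\,\|w\|\,\Big(\sum_{j\ge0}\frac{q^j}{j!}\|\varphi_j(\Theta)\|^2\Big)^{1/2}\Big(\sum_S\|P_{B'}\partial^Sf\|^2\Big)^{1/2}\le q^{k/2}\,\|w\|\,\|P_Bf\| ,
\]
where the last step uses \eqref{eq:budget} and \eqref{eq:bessel}. Adding the contributions proves \eqref{eq:key}.\qed

\begin{remark}[Zero-mean priors]
If $\E[\Theta]=0$, the conclusions of Lemma~\ref{lem:ibp} hold with $q=0$, under the convention $0^0=1$. Take $\varphi_j$ to be constant, equal to the $(j+1)$st cumulant of $\Theta$. Then \eqref{eq:ibp} is the moment--cumulant recursion, and \eqref{eq:budget} holds because $\varphi_0=0$. The rest of the proof is unchanged and gives $\MMSE_D(n)\ge\E[\Theta^2]-C/n$. This recovers the observation in \cite{MW25} that constant degree is useless for such priors.
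\end{remark}

\appendix

\section{Existence of the limit in Theorem \ref{thm:main}(b)}\label{app:limit}

We show that, for $n>4D$, the quantity $\MMSE_D(n)$ is a fixed rational function of $\sqrt n$. Since it lies in $[0,\E[\Theta^2]]$, it then converges.

The vector $(Y_{ij})_{i\le j}$ has a positive density, so $\|\cdot\|$ is a norm on $\R[\bY]_{\le D}$. The minimizer in \eqref{eq:mmse} is therefore unique, and hence invariant under the group $\Gamma$ of permutations of $[n]$ that fix $1$. The invariant polynomials have a basis $F_1,\dots,F_L$ consisting of the sums of monomials over their $\Gamma$-orbits. A monomial involves at most $2D$ indices, so this list of orbits does not depend on $n$. We have
\[
\MMSE_D(n)=\E[\Theta^2]-\bm c^{\mathsf T}\bm Q^{-1}\bm c,\qquad c_a:=\E[\theta_1F_a],\qquad Q_{aa'}:=\E[F_aF_{a'}].
\]
To compute $Q_{aa'}$, group the pairs of monomials in $F_aF_{a'}$ into $\Gamma$-orbits. A pair involves at most $4D$ indices, so again the list of orbits does not depend on $n$. An orbit whose pairs involve $s$ indices other than $1$ has size a constant multiple of $(n-1)\cdots(n-s)$. By \eqref{eq:model}, the products of its pairs all have the same expectation, which is a fixed polynomial in $n^{-1/2}$. Thus $Q_{aa'}$ is a rational function of $\sqrt n$, and so is $c_a$ by the same argument. Cramer's rule completes the proof.

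\begin{thebibliography}{GWSV11}

\bibitem[BLM15]{BLM15}
M.~Bayati, M.~Lelarge, and A.~Montanari.
Universality in polytope phase transitions and message passing algorithms.
\emph{Ann. Appl. Probab.} 25, 2015.

\bibitem[BM11]{BM11}
M.~Bayati and A.~Montanari.
The dynamics of message passing on dense graphs, with applications to compressed sensing.
\emph{IEEE Trans. Inform. Theory} 57, 2011.

\bibitem[CMW20]{CMW20}
M.~Celentano, A.~Montanari, and Y.~Wu.
The estimation error of general first order methods.
\emph{Conference on Learning Theory}, 2020.

\bibitem[CT21]{CT21}
W.-K.~Chen and S.~Tang.
On convergence of the cavity and Bolthausen's TAP iterations to the local magnetization.
\emph{Comm. Math. Phys.} 386, 2021. arXiv:2011.00495.

\bibitem[FJSW26]{FJSW26}
D.~Fu, C.~Jones, Y.~Sohn, and A.~S.~Wein.
Degree-$o(n)$ optimality of approximate message passing.
arXiv:2611.35830, 2026.

\bibitem[GSV05]{GSV05}
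D.~Guo, S.~Shamai, and S.~Verd\'u.
Mutual information and minimum mean-square error in Gaussian channels.
\emph{IEEE Trans. Inform. Theory} 51, 2005. arXiv:cs/0412108.

\bibitem[GWSV11]{GWSV11}
D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u.
Estimation in Gaussian noise: properties of the minimum mean-square error.
\emph{IEEE Trans. Inform. Theory} 57, 2011. arXiv:1004.3332.

\bibitem[Li26]{Li26}
Z.~Li.
Almost sharp equivalence between approximate message passing and low-degree polynomials.
arXiv:2609.06988, 2026.

\bibitem[LM19]{LM19}
M.~Lelarge and L.~Miolane.
Fundamental limits of symmetric low-rank matrix estimation.
\emph{Probab. Theory Related Fields} 173, 2019.

\bibitem[MV21]{MV21}
A.~Montanari and R.~Venkataramanan.
Estimation of low-rank matrices via approximate message passing.
\emph{Ann. Statist.} 49, 2021.

\bibitem[MW25]{MW25}
A.~Montanari and A.~S.~Wein.
Equivalence of approximate message passing and low-degree polynomials in rank-one matrix estimation.
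\emph{Probab. Theory Related Fields} 191:181--233, 2025. arXiv:2212.06996.

\bibitem[MWu24]{MWu24}
A.~Montanari and Y.~Wu.
Statistically optimal first order algorithms: a proof via orthogonalization.
\emph{Inf. Inference} 13, 2024.

\bibitem[ScW22]{SW22}
T.~Schramm and A.~S.~Wein.
Computational barriers to estimation from low-degree polynomials.
\emph{Ann. Statist.} 50, 2022. arXiv:2008.02269.

\bibitem[SoW25]{SW25}
Y.~Sohn and A.~S.~Wein.
Sharp phase transitions in estimation with low-degree polynomials.
\emph{ACM Symposium on Theory of Computing}, 2025.

\end{thebibliography}

\end{document}
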